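# The Dirichlet problem for the Folland–Stein operators in the Heisenberg ball

Claude

*Autonomous unpublished manuscript*

The operators $L_\gamma$ of Folland and Stein [6] on the Heisenberg group $\mathbb C^n\times\mathbb R$ are the basic models of subelliptic analysis. The operator $L_0$ is the sub-Laplacian, and $L_{n-2k}$ is the Kohn Laplacian on $(0,k)$-forms. The basic domain is the Heisenberg (Korányi) ball $|z|^4+t^2<1$. Its boundary has two characteristic points, the poles. Three related problems on this ball go back to the years around 1980.

1. *The Dirichlet problem for $\gamma=0$.* Gaveau [8] proved that it is solvable for all continuous data. Jerison [13] determined the regularity of solutions at characteristic points.

2. *The Dirichlet problem for $\gamma\ne0$.* For $-n<\gamma<n$, Jerison [12] obtained sharp estimates at noncharacteristic points. Here the coefficients are complex and there is no maximum principle. To our knowledge, the behavior at the poles, and with it the solvability, has remained open.

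3. *Completeness of spherical harmonics.* Greiner [9] introduced the $L_\gamma$-harmonic polynomials. They reduce to the Heisenberg polynomials on a semicircle, whereas the known orthogonality relations [7], [3] hold on the full circle. Greiner and Koornwinder [10] proved completeness under the hypothesis that the Dirichlet problem is solvable. This settles the case $\gamma=0$; see also [17]. Dunkl [4] studied density in the $L^2$ sense.

**Question.** For which $\gamma$ is every continuous function on the Heisenberg sphere the boundary value of a solution of $L_\gamma u=0$? For which $\gamma$ is it a uniform limit of $L_\gamma$-harmonic polynomials?

We answer the first question for all complex $\gamma$ (Theorem 2), and the second whenever $L_\gamma$ is hypoelliptic (Theorem 3). In both cases the necessary and sufficient condition is that certain integrals
$$\int_0^\pi e^{iy\varphi}\sin^{a-1}\frac\varphi2\,\cos^{b-1}\frac\varphi2\,d\varphi$$
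have no zeros $y$ in a vertical strip.

The condition can fail even for $-n<\gamma<n$, where $L_\gamma$ is positive and coercive (Theorem 4). Both answers are affirmative on this whole interval exactly when $n\le2$. In general they are affirmative for $|\gamma|<2n\sqrt{n+1}/(n+2)$ and negative for $|\gamma|\ge C\sqrt n$. In particular, for large $n$ the Dirichlet problem for the Kohn Laplacian on $(0,1)$-forms has polynomial data with no bounded solution.

Reading boundary behavior from homogeneous solutions is the method of Kondrat'ev [15], applied to $L_0$ in [13]. The use of a Fourier transform in the density problem goes back to [4]. Elliptic equations with complex coefficients are also known to have unbounded solutions in high dimensions [18]. We locate the zeros by combining a difference equation in the spectral parameter with Montel's theorem.

**1. Operators $L_\gamma$.** Let $H=\mathbb C^n\times\mathbb R$, with the product
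$$(z,t)(z',t')=(z+z',\,t+t'+2\operatorname{Im}z\cdot\bar z').$$
Put
$$r=|z|^2,\qquad \zeta=t+ir,\qquad \rho=|\zeta|^{1/2}.$$
Let $D(g,R)$ be the open ball for the metric $d(g,g')=\rho(g^{-1}g')$. Its volume is $\mathrm{const}\cdot R^{2n+2}$. Homogeneity refers to the dilations $(z,t)\mapsto(sz,s^2t)$. We write $B=D(0,1)$ and $S=\partial B$. The poles are $(0,\pm1)$.

Let $Z_j=\partial/\partial z_j+i\bar z_j\,\partial/\partial t$ and $\nabla=(Z_1,\dots,Z_n,\bar Z_1,\dots,\bar Z_n)$. For $\gamma\in\mathbb C$ put $\alpha=(n+\gamma)/2$, $\beta=(n-\gamma)/2$, and
$$L=L_\gamma=-\frac12\sum(Z_j\bar Z_j+\bar Z_jZ_j)+i\gamma\partial_t=-\frac\alpha n\sum Z_j\bar Z_j-\frac\beta n\sum\bar Z_jZ_j.\tag{1}$$
In coordinates,
$$-L=\sum\partial_{z_j}\partial_{\bar z_j}+|z|^2\partial_t^2+i\partial_t\sum(\bar z_j\partial_{\bar z_j}-z_j\partial_{z_j})-i\gamma\partial_t.\tag{2}$$
The transposed operator is $L'=L_{-\gamma}$.

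The number $\gamma$ is *admissible* if $\alpha,\beta\ne0,-1,-2,\dots$. In this case $L$ has the fundamental solution $\mathrm{const}\cdot\zeta^{-\alpha}\bar\zeta^{-\beta}$ and is hypoelliptic [6]. Consequently
$$|u(g)|\le C[u]_{g,R}+CR^2\sup_{D(g,R)}|Lu|,\qquad\text{where }\ [u]_{g,R}=R^{-n-1}\|u\|_{L^2(D(g,R))}.\tag{3}$$

We say that *the Dirichlet problem is solvable* if for every $f\in C(S)$ there is $u\in C^2(B)\cap C(\bar B)$ with $Lu=0$ and $u|_S=f$.

**2. Separation of variables.** A *type* is a pair of integers $p,q\ge0$, with $pq=0$ if $n=1$. The harmonic polynomials $Y(z)$ of bidegree $(p,q)$ form an irreducible $\mathrm U(n)$-module, and $L^2(S^{2n-1})$ is the multiplicity-free sum of these modules. By (2), the function $Y(z)h(\zeta)$ is annihilated by $L$ if and only if
$$r(h_{rr}+h_{tt})+2m\,h_r+2i\varkappa\,h_t=0,\tag{4}$$
where
$$a=\alpha+p,\quad b=\beta+q,\qquad m=\frac{a+b}2,\quad\varkappa=\frac{b-a}2 .$$
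We also consider (4) for arbitrary $a,b\in\mathbb C$ with $m>0$.

The *Heisenberg polynomials* are the solutions of (4) defined by
$$(1-x\zeta)^{-a}(1-x\bar\zeta)^{-b}=\sum_{k\ge0}C_k^{a,b}(\zeta)\,x^k.\tag{5}$$
Thus $Y(z)\,C_k^{\alpha+p,\beta+q}(\zeta)$ is an $L$-harmonic polynomial.

For every $y\in\mathbb C$, equation (4) has the homogeneous solution
$$h_y(\zeta)=h_y^{a,b}(\zeta)=\bar\zeta^{\,y-m}\,{}_2F_1(m-y,a;2m;1-\zeta/\bar\zeta),$$
continued analytically from the positive axis to $|\arg\zeta|<\pi$. If $a$, $b$, $\zeta$ have positive real parts, then
$$h_y(\zeta)=\frac{\Gamma(2m)}{\Gamma(a)\Gamma(b)}\int_0^1\bigl(\tau\zeta+(1-\tau)\bar\zeta\bigr)^{y-m}\tau^{a-1}(1-\tau)^{b-1}d\tau.\tag{6}$$

The function $Y(z)h_y(\zeta)$ has degree $2y-n$. Up to a factor, it is the only solution $Y(z)h(\zeta)$ of this degree that is smooth for $t>0$. Indeed, the ordinary differential equation for $h$ has the exponents $0$ and $1-2m$ at $r=0$. The second exponent (a logarithm if $2m=1$) makes $Yh$ unbounded near the axis $z=0$.

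**3. The function $\Phi$.** Put
$$\Phi(y)=\Phi_{a,b}(y)=\frac1{\Gamma(a)\Gamma(b)}\int_0^\pi e^{iy\varphi}\sin^{a-1}\frac\varphi2\,\cos^{b-1}\frac\varphi2\,d\varphi .$$
This extends to an entire function of $a,b,y$, and
$$\Phi_{b,a}(y)=e^{i\pi y}\,\Phi_{a,b}(-y).\tag{7}$$
In (6), let $\zeta\to i$ and move the path to $\tau=(1-e^{i\varphi})/2$. This gives
$$h_y(i)=\tfrac12\Gamma(2m)\,e^{i\pi(m-a-y)/2}\,\Phi(y),\tag{8}$$
which holds for all $a$ by analytic continuation.

If $a,b\ne0,-1,\dots$, Watson's lemma gives, uniformly in vertical strips,
$$\Phi(y)\sim\frac{2^{1-a}(-iy)^{-a}}{\Gamma(b)}\quad(\operatorname{Im}y\to+\infty),\qquad
\Phi(y)\sim\frac{2^{1-b}e^{i\pi y}(iy)^{-b}}{\Gamma(a)}\quad(\operatorname{Im}y\to-\infty).\tag{9}$$

The Lie algebra $\mathfrak{sl}_2$ acts on the solutions of (4). The functions $h_y$ diagonalize the dilations, whose unitary spectrum is the line $\operatorname{Re}y=0$. The other two generators act by shifts transversal to this line (for this mechanism see [19]):
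$$(\partial_\zeta+\partial_{\bar\zeta})h_y=(y-m)h_{y-1},\qquad
(\zeta^2\partial_\zeta+\bar\zeta^2\partial_{\bar\zeta}+a\zeta+b\bar\zeta)h_y=(y+m)h_{y+1}.$$
When we add these identities at $\zeta=i$, the derivatives cancel, and we obtain
$$(m+y)\,\Phi(y+1)+(m-y)\,\Phi(y-1)=2\varkappa\,\Phi(y).\tag{10}$$
One can also check (10) by integrating the derivative of $e^{iy\varphi}\sin^a\frac\varphi2\cos^b\frac\varphi2$ over $(0,\pi)$.

**4. Zeros of $\Phi$.**

**Theorem 1.** *Let $a,b>0$.*

a) *$\Phi$ has no zeros with $|\operatorname{Re}y|\le1$.*

b) *If $m>1/2$, every zero satisfies $|\operatorname{Re}y|\ge(1+1/m)\sqrt{ab}$.*

c) *Fix $m>1$. If $\min(a,b)$ is small enough, there is a zero with $|\operatorname{Re}y|<m$.*

d) *There is an absolute constant $C_0$ such that $\Phi$ has a zero with $|\operatorname{Re}y|<m$ whenever $m-\sqrt{ab}\ge C_0$.*

**Proof.** a) After multiplication by $e^{-i\pi\operatorname{Re}y/2}$, the integrand has positive real part.

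b) Let $\Phi(y)=0$ and $\psi(\theta)=e^{-i\varkappa\theta}\sin^m\theta\;h_y(e^{i\theta})$. Equation (4) becomes
$$\psi''+\Bigl(y^2+\varkappa^2+2i\varkappa y\cot\theta-\frac{m(m-1)}{\sin^2\theta}\Bigr)\psi=0,$$
and $\psi(\pi/2)=0$ by (8). Normalize $\psi$ in $L^2(0,\pi/2)$ and put
$$E=\int_0^{\pi/2}\Bigl(|\psi'|^2+\frac{m(m-1)}{\sin^2\theta}|\psi|^2\Bigr)d\theta,\qquad A=\int_0^{\pi/2}\cot\theta\,|\psi|^2d\theta.$$
Multiplying the equation by $\bar\psi$ and integrating, we get
$$(y+i\varkappa A)^2=E-\varkappa^2(1+A^2).$$
Now use
$$0\le\int|\psi'-w\psi|^2=\int\bigl(|\psi'|^2+(w^2+w')|\psi|^2\bigr).$$
The choice $w=m\cot\theta-mA$ gives $E\ge m^2(1+A^2)$. The choice $w=m\cot\theta-\tan\theta$ gives $E\ge(m+1)^2$. The boundary terms vanish in both cases. Since $m^2-\varkappa^2=ab$, it follows that
$$(y+i\varkappa A)^2\ge E\,ab/m^2\ge(1+1/m)^2ab .$$
Hence $y+i\varkappa A$ is real, so it equals $\operatorname{Re}y$.

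c) By (7), we may let $a\to0$. Define $T\to\infty$ by $2^{1-b}\Gamma(b)e^{\pi T}T^{-b}=2/a$. Put $y=x-iT$, with $x$ in a compact subset of $\mathbb C$. In the integral defining $\Phi$, the interval $(0,\pi/2)$ contributes
$$2/a+O(Te^{\pi T/2})=(2/a)(1+o(1)).$$
By Watson's lemma, the interval $(\pi/2,\pi)$ contributes $(2/a)e^{i\pi x}(1+o(1))$. So the integral, multiplied by $a/2$, tends locally uniformly to $1+e^{i\pi x}$. By Hurwitz's theorem there are zeros with $\operatorname{Re}y\to1$.

d) Suppose there is a sequence of pairs $a<b$ such that $m-\sqrt{ab}\to\infty$ and $\Phi$ has no zeros in $|\operatorname{Re}y|<m$. Define $W$ by the first of the formulas
$$W(y)=\frac{(m+y)\Phi(y+1)}{2\varkappa\,\Phi(y)},\qquad 1-W(y)=\frac{(m-y)\Phi(y-1)}{2\varkappa\,\Phi(y)};\tag{11}$$
the second follows from (10). Thus $W$ is holomorphic in $|\operatorname{Re}y|<m-1$ and omits the values $0$ and $1$ there. After passing to a subsequence, we have one of two cases.

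*First case: $\sqrt{ab}>m/2$.* Put $y_0=\sqrt{ab}$ and $s=m-y_0$, so that $\varkappa^2=s(m+y_0)$. We may assume that $s/(m+y_0)\to\epsilon\in[0,1/3]$. By Montel's theorem, a subsequence of $W(y_0+sx)$ converges locally uniformly in $|x|<1/2$ to a holomorphic function $W_\infty$ or to $\infty$. By (11),
$$4W(y)\bigl(1-W(y+1)\bigr)=\frac{(m+y)(m-y-1)}{\varkappa^2}.$$
For $y=y_0+sx$, the right side tends to $(1+\epsilon x)(1-x)$. This excludes the limit $\infty$. Since $s\to\infty$, the shift by $1$ disappears in the limit, and
$$(2W_\infty-1)^2=(1-\epsilon)x+\epsilon x^2 .$$
This is impossible, because the square of a holomorphic function has no simple zeros.

*Second case: $\sqrt{ab}\le m/2$.* For real $\eta$ we have $|\Phi(y)|\le e^{\pi m}\Phi(i\eta)$ in the disk $|y-i\eta|<m$. The Borel–Carathéodory and Cauchy inequalities give $(\log\Phi)''=O(1/m)$ uniformly in $|\operatorname{Re}y|\le7m/8$. Hence, uniformly on the line $\operatorname{Re}y=3m/4$,
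$$Q(y):=\Phi(y+1)\Phi(y-1)/\Phi(y)^2=1+O(1/m).$$
Put $P=\varkappa(2W-1)$. By (11),
$$P^2=y^2-ab+(m^2-y^2)(1-Q).$$
On our line this gives $|(P/y)^2-1|\le4/9+O(1/m)$. So for large $m$ the real part of $P/y$ never vanishes there. But by (9), $P/y\to\pm1$ as $\operatorname{Im}y\to\pm\infty$. This is a contradiction. $\square$

**5. Passage to the half-space.** Let $\Omega=\{t>0\}$. The map
$$\mathcal C:\ (z,\zeta)\mapsto\Bigl(\frac{\sqrt2\,z}{\zeta+1},\ \frac{\zeta-1}{\zeta+1}\Bigr)$$
takes $\Omega$ onto $B$, and takes $0$ and $\infty$ to the poles. To a function $u$ on $\bar B$ we assign
$$U=J\cdot(u\circ\mathcal C),\qquad J=(\zeta+1)^{-\alpha}(\bar\zeta+1)^{-\beta}.$$
Then $Lu=0$ if and only if $LU=0$. Indeed, this is the Kelvin transform [16], [10] composed with translations and a dilation. On each type it is the Möbius covariance of (4). Note that $|J|\asymp(1+\rho)^{-2n}$ on $\bar\Omega$.

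**Lemma 1.** *Let $U$ be continuous on $\bar\Omega\setminus0$, with $LU=0$ in $\Omega$. Let $w$ be smooth and compactly supported in $\bar\Omega\setminus0$, with $w(z,0)=0$. Then*
$$\int_\Omega U\,L'w=\int_{\mathbb C^n}U(z,0)\,|z|^2\,\partial_tw(z,0)\,dz.$$

**Proof.** Let $\vartheta(t)=\vartheta_0(t/\varepsilon)$, where $\vartheta_0$ is smooth, vanishes near $0$, and equals $1$ on $[1,\infty)$. Then $\int U\,L'(\vartheta w)=0$. By (2),
$$L'(\vartheta w)=\vartheta L'w-|z|^2(t\vartheta''+2\vartheta')\,\partial_tw(z,0)+O(1),$$
where the last term is supported in $t\le\varepsilon$. The functions $t\vartheta''+2\vartheta'$ are bounded in $L^1$ and have integral $1$. Now let $\varepsilon\to0$. $\square$

Below, $\chi_\varepsilon$ denotes a cutoff function of $\rho$. It equals $1$ for $\varepsilon\le\rho\le1/\varepsilon$, vanishes outside $\varepsilon/2\le\rho\le2/\varepsilon$, and satisfies $|\nabla^k\chi_\varepsilon|\le C\rho^{-k}$ for $k\le2$.

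**6. The obstruction.**

**Lemma 2.** *Let $\gamma\in\mathbb C$. Suppose that $\Phi_{\alpha+p,\beta+q}(y)=0$ for some type $(p,q)$ and some $y$ with $|\operatorname{Re}y|\le n/2$. Then the Dirichlet problem is not solvable.*

*If $|\operatorname{Re}y|<n/2$, there is a finite measure $\mu\ne0$ on $S$ with $\int u\,d\mu=0$ for every bounded solution $u$ that is continuous on $\bar B$ away from the poles.*

**Proof.** Take $Y\ne0$ of bidegree $(p,q)$ and put $v=\overline{Y(z)}\,h^{b,a}_{-y}(\zeta)$. Then $L'v=0$, and $v$ has degree $-n-2y$. By (7) and (8), $v$ vanishes on $\partial\Omega\setminus0$. The derivative $\partial_tv$ does not vanish identically there, by uniqueness for the ordinary differential equation.

Let $\mu$ be the image under $\mathcal C$ of the measure $J\,|z|^2\partial_tv(z,0)\,dz$. With respect to $d|z|$, its total variation has density comparable to
$$(1+|z|)^{-2n}\,|z|^{\,n-2\operatorname{Re}y-1}.$$
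Apply Lemma 1 with $w=\chi_\varepsilon v$. The function $L'w$ is supported in two shells, and it is $O(\rho^{-n-2\operatorname{Re}y-2})$ there. Hence
$$\Bigl|\int u\,\chi_\varepsilon\,d\mu\Bigr|\le C\sup|u|\,\bigl(\varepsilon^{n-2\operatorname{Re}y}+\varepsilon^{n+2\operatorname{Re}y}\bigr).\tag{12}$$

If $|\operatorname{Re}y|<n/2$, then $\mu$ is finite and (12) gives $\int u\,d\mu=0$.

If $|\operatorname{Re}y|=n/2$, then $\mu$ has infinite variation. By the Banach–Steinhaus theorem, $\int f\chi_\varepsilon\,d\mu$ is unbounded for some $f\in C(S)$. By (12), this $f$ is not the boundary value of a solution. $\square$

**7. Estimates near the boundary.** In Sections 7 and 8 we assume the following two conditions.

(I) $\gamma\notin(-\infty,-n]\cup[n,\infty)$.

(II) For every type $(p,q)$, the function $\Phi_{\alpha+p,\beta+q}$ has no zeros with $|\operatorname{Re}y|\le n/2$.

By (7), both conditions are invariant under $\gamma\mapsto-\gamma$. So everything below applies to $L'$ as well. Constants may depend on $n$ and $\gamma$.

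Let $V$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla u\|_2$. We extend its elements by zero to $H$. We use the continuous embeddings (see [5], [6])
$$V\subset L^{2+2/n}(H),\qquad V\subset H^{1/2}_{\rm loc}(\mathbb R^{2n+1}).$$
By (I), $\gamma$ is admissible, and $\alpha,\beta$ lie in an open half-plane bounded by a line through $0$. By (1), the quadratic form of $L$ is therefore coercive on $V$ after multiplication by a constant.

Call $u$ a *Dirichlet solution* in an open set $O\subset H$ if $Lu=0$ in $O\cap\Omega$ and $\chi u\in V$ for all $\chi\in C_c^\infty(O)$. Testing the equation with $\chi^2u$ gives the Caccioppoli inequality $\|\nabla(\chi u)\|_2\le C\|u\nabla\chi\|_2$. Hence the Dirichlet solutions form a closed subspace of $L^2_{\rm loc}(O)$, and for $O'\Subset O$
$$\|\nabla u\|_{L^2(O')}+\|u\|_{H^{1/2}(O')}\le C\|u\|_{L^2(O)}.\tag{13}$$

Smoothness at noncharacteristic points is known [14], [12]. We need it uniformly in the scale, so we include a proof.

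**Lemma 3.** *There are $c\in(0,1)$ and $C$ with the following property. Let $g_0=(z_0,0)$ and $0<R\le|z_0|$, and let $u$ be a Dirichlet solution in $D(g_0,R)$. Then $u$ is smooth on $\bar\Omega\cap D(g_0,cR)$, and on this set*
$$|u(z,t)|\le C\,\frac{t}{R\,|z_0|}\,[u]_{g_0,R}.$$

**Proof.** After a dilation and a rotation, $R=1$ and $z_0=\lambda e_1$ with $\lambda\ge1$. Use the coordinates $(z',t')$ of $g_0^{-1}g$:
$$z=\lambda e_1+z',\qquad t=t'-2\lambda\operatorname{Im}z_1'.$$
The operators $L$ and $\nabla$ keep their form. The half-space becomes $\{x>0\}$, where $x=t/2\lambda=t'/2\lambda-\operatorname{Im}z_1'$.

Consider the following $2n$ vector fields, each of which comes from a symmetry of $\Omega$:

- the generator of the dilations, divided by $\lambda$;
- the generators of $2n-2$ elements of $\mathfrak u(n)$ taking $e_1$ to $e_j$ and to $ie_j$ ($j\ge2$), divided by $\lambda$;
- the generator of $z\mapsto e^{is}z$, divided by $\lambda^2$.

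In the coordinates $(z',t')$ these fields are affine, with coefficients polynomial in $1/\lambda$. At the origin they equal
$$\partial_{\operatorname{Re}z_1'};\qquad\partial_{\operatorname{Re}z_j'},\ \partial_{\operatorname{Im}z_j'};\qquad2\partial_{t'}+\lambda^{-1}\partial_{\operatorname{Im}z_1'}.$$
Together with $N=i(Z_1-\bar Z_1)$, they form a frame in a fixed neighborhood of the origin, uniformly in $\lambda$. We shrink this neighborhood at each step below.

Let $X$ be one of the $2n$ fields. Its flow preserves Dirichlet solutions. So $\Delta_su=u\circ e^{sX}-u$ is a Dirichlet solution, and $\|\Delta_su\|_2\le C|s|^{1/2}\|u\|_2$ by (13). Applying this three times gives $\|\Delta_s^3u\|_2\le C|s|^{3/2}\|u\|_2$. By Marchaud's inequality, that is, the embedding $B^{3/2}_{2,\infty}\subset H^1$ in the flow variable, $\|Xu\|_2\le C\|u\|_2$. The function $Xu$ is an $L^2$-limit of difference quotients, so it is again a Dirichlet solution.

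Iterating and using (13), we bound in $L^2$ all derivatives of $u$ along the frame that contain $N$ at most once. When $L$ is written in this frame, the coefficient of $N^2$ has modulus at least $1/4$. So the equation bounds the remaining derivatives in $\{x>0\}$, by induction on the number of factors $N$.

By the Sobolev embedding, $u$ is smooth up to $x=0$, and its $C^1$-norm is at most $C\|u\|_2$. Its boundary values vanish, since $u$ is locally in $V$ and the horizontal field $N$ is transversal to the boundary. Thus $|u|\le Cx\|u\|_2$. $\square$

**Lemma 4.** *There is $\delta\in(0,1]$ such that every Dirichlet solution in $D(0,R)$ satisfies*
$$[u]_{0,sR}\le Cs^\delta[u]_{0,R},\qquad0<s\le1.$$

**Proof.** Let $R=1$, and consider the Hilbert space of Dirichlet solutions in $L^2(D(0,1))$. The operators $T_su(z,t)=u(sz,s^2t)$ form a strongly continuous semigroup on it. By (13), they are compact for $s<1$. It suffices to show that the spectral radius of $T_{1/2}$ is less than $1$.

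Otherwise $T_{1/2}$ has an eigenvalue of modulus at least $1$. Its eigenspace is finite-dimensional and invariant under all $T_s$ and under $\mathrm U(n)$. So it contains a function $u=Y(z)h(\zeta)\ne0$ that is homogeneous of some degree $2y-n$ with $\operatorname{Re}y\le n/2$. Since $\nabla u$ is square integrable near $0$, we have $\operatorname{Re}y>0$. By Section 2, $h$ is a multiple of $h_y$. By Lemma 3, $h_y(i)=0$. In view of (8), this contradicts (II). $\square$

For $g=(z,t)\in\Omega$ and $\rho=\rho(g)$, put
$$\omega(g,R)=\min\Bigl(1,\ \frac t{\rho^2}\,\Lambda\Bigl(\frac\rho R\Bigr)\Bigr),\qquad\Lambda(x)=\max(x,x^\delta).$$
Since $t\le\rho^2$, we have
$$\omega(g,R)\le\Bigl(\frac{t}{\rho R}\Bigr)^\delta.\tag{14}$$

**Lemma 5.** *Every Dirichlet solution in $D(g,R)$ satisfies $|u(g)|\le C\,\omega(g,R)\,[u]_{g,R}$.*

**Proof.** Let $\ell$ be the distance from $g$ to $\partial\Omega$. Moving vertically or horizontally, we see that $\ell\le\min(\sqrt t,\ t/2|z|)$. Conversely, $t\le\ell^2+2|z|\ell\le3\rho\ell$. So $\ell\asymp t/\rho$.

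First let $R\le\rho$. If $\ell\ge cR/2$, apply (3). If $\ell<cR/2$, apply Lemma 3 with radius $R/2$ at a nearest boundary point.

Now let $R>\rho$. The case just proved gives $|u(g)|\le Ct\rho^{-2}[u]_{g,\rho}$, which suffices for $R\le4\rho$. For $R>4\rho$, Lemma 4 gives
$$[u]_{g,\rho}\le C[u]_{0,2\rho}\le C(\rho/R)^\delta[u]_{0,R/2}\le C(\rho/R)^\delta[u]_{g,R}.\qquad\square$$

**8. The Green function.** We pass from local estimates to kernel estimates as one does for elliptic systems [1], [11]. For a compactly supported $F\in L^2(\Omega)$, let $\mathcal GF\in V$ and $\mathcal G'F\in V$ be the Lax–Milgram solutions of $Lu=F$ and $L'u=F$. The operators $\mathcal G$ and $\mathcal G'$ are transposes of each other.

**Lemma 6.** *For bounded compactly supported $F$ we have $\mathcal GF(g)=\int G(g,g')F(g')\,dg'$, where*
$$|G(g,g')|\le C\,d^{-2n}\,\omega(g,d)\,\omega(g',d),\qquad d=d(g,g').$$

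**Proof.** Let $F\in L^2$ be supported in $D(g',d/4)$. The embedding $V\subset L^{2+2/n}$ and Hölder's inequality give
$$\|\nabla\mathcal GF\|_2\le Cd\,\|F\|_2,\qquad[\mathcal GF]_{g,d/4}\le Cd^{1-n}\|F\|_2.$$
By Lemma 5, $|\mathcal GF(g)|\le C\omega(g,d)\,d^{1-n}\|F\|_2$. So, away from $g$, the functional $F\mapsto\mathcal GF(g)$ is represented by a function $G(g,\cdot)$ with
$$[G(g,\cdot)]_{g',d/4}\le C\,\omega(g,d)\,d^{-2n}.$$

This function is the local weak limit of $\mathcal G'F_k$, where $F_k$ is an approximate identity at $g$. Hence it is a Dirichlet solution for $L'$ away from $g$, and Lemma 5 for $L'$ gives the stated bound.

Finally, by (3), the part of a bounded $F$ that lies in $D(g,\varepsilon)$ contributes $O(\varepsilon^2)$ to $\mathcal GF(g)$. So the integral formula also holds when the support of $F$ contains $g$. $\square$

**Lemma 7.** *If $u\in C(\bar B)$ and $Lu=0$ in $B$, then $\sup_B|u|\le C\sup_S|u|$.*

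**Proof.** Pass to the function $U$ on $\Omega$. Let $F\in C_c^\infty(\Omega)$ and $v=\mathcal G'F$. By Lemma 3, we may apply Lemma 1 with $w=\chi_\varepsilon v$. Since $v\in V$, the integral of $\rho^{-1}|\nabla v|+\rho^{-2}|v|$ over a shell $\rho\asymp s$ is $O(s^n)$. Also $U=O((1+\rho)^{-2n})$. Therefore $\int U\,L'w\to\int UF$.

To estimate $\partial_tv$ on the boundary, divide the bound of Lemma 6 by the $t$-coordinate of $g'$ and let $g'\to(z,0)$. We obtain
$$\Bigl|\int UF\Bigr|\le C\int|F(g)|\int_{\mathbb C^n}K(g,z)\,|U(z,0)|\,dz\,dg,\tag{15}$$
where
$$K(g,z)=d^{-2n}\,\omega(g,d)\,\Lambda(|z|/d),\qquad d=d(g,(z,0)).$$

Let $\rho(g)=1$, and let $t$ be the last coordinate of $g$. Then $K\le C|z|^\delta$ for $|z|\le1/2$, and $K\le C|z|^{-2n-\delta}$ for $|z|\ge2$. In the remaining annulus, $K\le Ct\,d^{-2n-2}$ and $d\ge t/3$.

The part of this annulus where $d<s$ has measure $O(s^{2n+1})$. Indeed, any two of its points $z,z_*$ satisfy $|z-z_*|<2s$ and $|\operatorname{Im}(z-z_*)\cdot\bar z_*|<2s^2$. Summing over dyadic $s$, we see that the annulus contributes $O(1)$ to $\int K\,dz$.

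Thus $\int K(g,z)(1+|z|^{-2n})\,dz\le C$ when $\rho(g)=1$. By homogeneity, for all $g$,
$$\int K(g,z)\,dz\le C,\qquad\int K(g,z)\,|z|^{-2n}dz\le C\rho(g)^{-2n}.$$
Now (15) gives $|U|\le C(1+\rho)^{-2n}\sup_S|u|$. $\square$

**9. Solvability.**

**Theorem 2.** *Let $\gamma\in\mathbb C$. The Dirichlet problem for $L_\gamma$ in $B$ is solvable if and only if conditions* (I) *and* (II) *hold. In that case the solution is unique, and $\sup_B|u|\le C\sup_S|f|$.*

**Proof.** Assume (I) and (II). Uniqueness and the estimate follow from Lemma 7. By the same lemma and hypoellipticity, the boundary values of solutions form a closed subspace of $C(S)$. We show that it is dense.

For $\tilde f\in C_c^\infty(H\setminus0)$ put $U=\tilde f-\mathcal G(L\tilde f)$. By Lemma 6 and (14), $\mathcal G(L\tilde f)$ is $O((t/\rho)^\delta)$ on bounded sets and $O(\rho^{-2n-\delta})$ at infinity. So $U/J$ is continuous on $\bar\Omega\cup\{\infty\}$, and $U=\tilde f$ on $\partial\Omega$. Hence our subspace contains all smooth functions that vanish near the poles. It also contains $1$ and $\alpha\zeta+\beta\bar\zeta$, and the latter takes the values $\pm n$ at the poles. Therefore it is dense.

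Conversely, (II) is necessary by Lemma 2. Suppose that (I) fails. After complex conjugation, we may assume $\alpha\le0$. Take $q=0$, and choose $p$ with $a=\alpha+p\in(-1,0]$.

If $a<0$, then by (9) the real function $\Phi(i\eta)$ has opposite signs for $\eta\to+\infty$ and $\eta\to-\infty$. So it has a zero, and Lemma 2 applies.

If $a=0$, then $b=n+p$, and (4) says that $r^b\partial_\zeta h$ is holomorphic. Let $Yh$ be a component of a solution $u\in C^2(B)$. Then $\partial_\zeta h=O(r^{-(p+1)/2})$ as $r\to0$, locally uniformly in $t\in(-1,1)$. So $r^b\partial_\zeta h$ vanishes on this segment, and hence identically. Thus $h$ is antiholomorphic in the upper half-disk. It cannot vanish on an arc of the semicircle unless it is zero, so not all continuous data are attained. $\square$

**10. Completeness.**

**Theorem 3.** a) *Let $\gamma$ be admissible. The $L_\gamma$-harmonic polynomials are dense in $C(S)$ if and only if, for every type $(p,q)$, the function $\Phi_{\alpha+p,\beta+q}$ has no zeros in the open strip $|\operatorname{Re}y|<n/2$.*

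b) *Let $a,b>0$. The functions $C_k^{a,b}(e^{i\theta})$ span a dense subspace of $C[0,\pi]$ if and only if $\Phi_{a,b}$ has no zeros with $|\operatorname{Re}y|<m$.*

**Proof.** Let $a,b\ne0,-1,\dots$ and $0<\lambda\le m$. Consider finite measures $\nu$ on $[0,\pi]$, without atoms at the ends if $\lambda<m$. We claim that some $\nu\ne0$ annihilates all the functions
$$(\sin\theta)^{m-\lambda}\,C_k^{a,b}(e^{i\theta})$$
if and only if $\Phi$ has a zero with $|\operatorname{Re}y|<\lambda$.

The case $\lambda=m$ of the claim is b). The case $\lambda=n/2$ gives sufficiency in a), one type at a time, because $|z|^{p+q}=(\sin\theta)^{m-n/2}$ on $S$. Necessity in a) follows from Lemma 2.

To prove the claim, substitute
$$e^{i\theta}=\frac{ie^\tau-1}{ie^\tau+1},\qquad e^{-\sigma}=\frac{1-x}{1+x}$$
in the generating function (5). The annihilation condition becomes
$$\int_{\mathbb R}k(\tau-\sigma)\,d\mu(\tau)+c_1e^{-m\sigma}+c_2e^{m\sigma}=0\qquad(\sigma\in\mathbb R),\tag{16}$$
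where
$$k(\tau)=e^{m\tau}(1+ie^\tau)^{-a}(1-ie^\tau)^{-b}.$$
Here $c_1,c_2$ are the atoms of $\nu$ at the ends. The measure $\mu$ is the rest of $\nu$, multiplied by a function of modulus $\asymp e^{\lambda|\tau|}$. So $\mu$ is an arbitrary measure with $\int e^{-\lambda|\tau|}d|\mu|<\infty$. By dominated convergence, the integral in (16) is $o(e^{m|\sigma|})$. Hence $c_1=c_2=0$.

Formula (6) with $y=-m$, evaluated at $\zeta=1+ie^\tau$, represents $e^{-m\tau}k(\tau)$. Combining it with the beta integral and (8), and continuing analytically in $a$, we get
$$\int k(\tau)e^{-y\tau}d\tau=\tfrac12\Gamma(m+y)\Gamma(m-y)\,e^{i\pi(m-a-y)/2}\,\Phi(y),\qquad|\operatorname{Re}y|<m.$$
So a zero $y$ with $|\operatorname{Re}y|<\lambda$ gives the solution $d\mu=e^{-y\tau}d\tau$ of (16).

Now suppose there is no such zero. We use Carleman's argument [2]. The function $k_1=m^2k-k''$ is $O(e^{-(m+1)|\tau|})$, and (16) holds with $k_1$ in place of $k$. The transform of $k_1$ is
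$$M(y)=\tfrac12\Gamma(m+1+y)\Gamma(m+1-y)\,e^{i\pi(m-a-y)/2}\,\Phi(y).$$
Let $\mu_+$ and $\mu_-$ be the restrictions of $\mu$ to $\tau\ge0$ and $\tau<0$. The functions $N_\pm(y)=\int e^{y\tau}d\mu_\pm$ are bounded and continuous for $\mp\operatorname{Re}y\ge\lambda$, and holomorphic in the interior. The function
$$\Psi(\sigma)=\int k_1(\tau-\sigma)\,d\mu_+(\tau)=-\int k_1(\tau-\sigma)\,d\mu_-(\tau)$$
is $O(e^{-(m+1)|\sigma|})$. To see this, use the first expression for $\sigma<0$ and the second for $\sigma>0$.

Hence the quotient $M(y)^{-1}\int\Psi(\sigma)e^{y\sigma}d\sigma$ is meromorphic in $|\operatorname{Re}y|<m+1$. It has no poles in $|\operatorname{Re}y|<\lambda$. It equals $N_+$ for $\operatorname{Re}y\le-\lambda$ and $-N_-$ for $\operatorname{Re}y\ge\lambda$.

So $N_+$ and $-N_-$ are parts of one entire function. By (9) and Stirling's formula, it grows at most exponentially in the strip $|\operatorname{Re}y|\le\lambda$. By the Phragmén–Lindelöf principle it is bounded, and therefore constant. Since $N_-(y)\to0$ as $y\to+\infty$, the constant is zero. Thus $\mu=0$. $\square$

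**11. Real parameters.**

**Theorem 4.** *Let $-n<\gamma<n$.*

a) *If $n\le2$, or if*
$$|\gamma|<\frac{2n\sqrt{n+1}}{n+2},$$
*then the Dirichlet problem is solvable, and the $L_\gamma$-harmonic polynomials are dense in $C(S)$.*

b) *Let $n\ge3$. Both statements are false if $|\gamma|$ is sufficiently close to $n$. They are also false if $|\gamma|\ge2\sqrt{C_0n}$, where $C_0$ is the absolute constant of Theorem 1. In these cases there is a polynomial $f$ such that no bounded solution attains the values $f$ on $S$ away from the poles.*

**Proof.** a) By Theorems 2 and 3, it suffices to check (II). For $n\le2$, use Theorem 1a).

Let $n\ge3$. The function $\bigl(1+\frac2{a+b}\bigr)\sqrt{ab}$ increases in each variable when $a+b\ge2$. So by Theorem 1b), the zeros for all types satisfy
$$|\operatorname{Re}y|\ge\Bigl(1+\frac2n\Bigr)\sqrt{\alpha\beta}=\frac{n+2}{2n}\sqrt{n^2-\gamma^2}.$$
The right side exceeds $n/2$ exactly under the stated condition.

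b) Take $p=q=0$. Then $m=n/2$ and $m-\sqrt{\alpha\beta}\ge\gamma^2/4n$. Theorem 1c) or 1d) gives a zero with $|\operatorname{Re}y|<n/2$. Let $\mu$ be the measure of Lemma 2, and choose a polynomial $f$ with $\int f\,d\mu\ne0$. $\square$

**Corollary 1.** *For the Kohn Laplacian on $(0,k)$-forms, $0<k<n$, the Dirichlet problem in $B$ is solvable if $n\le5$. It is not solvable if $|n-2k|\ge2\sqrt{C_0n}$.*

Indeed, this operator acts on each coefficient of a form as $L_{n-2k}$, see [6].

**Corollary 2.** *Let $a,b>0$. The Heisenberg polynomials $C_k^{a,b}(e^{i\theta})$ are complete in $C[0,\pi]$ if $|\sqrt a-\sqrt b|\le1$. They are incomplete if $|\sqrt a-\sqrt b|\ge\sqrt{2C_0}$.*

This follows from Theorems 1 and 3. Here $m-\sqrt{ab}=\frac12(\sqrt a-\sqrt b)^2$. For $m\le1$ we use Theorem 1a), and for $m>1$ we use $(1+1/m)(m-\frac12)\ge m$.

**12. Some remarks.** For $-n<\gamma<n$, condition (II) involves only finitely many functions. By Theorem 1, a type can violate it only if $(\alpha+p)(\beta+q)<n^2/4$.

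Theorem 4 gives the exact order $\sqrt n$ at which solvability is lost. The constant $C_0$ comes from a compactness argument, and we have not computed it. Between the two bounds of Theorem 4, the answer is given by the criterion of Theorem 2, but we do not know that it changes only once.

**Question.** Is the set of real $\gamma$ for which the Dirichlet problem is solvable an interval? Is it determined by the single function $\Phi_{\alpha,\beta}$?

## References

[1] Avellaneda, M., Lin, F.-H., *Compactness methods in the theory of homogenization.* Comm. Pure Appl. Math. 40 (1987), 803–847.

[2] Carleman, T., *L'intégrale de Fourier et questions qui s'y rattachent.* Almqvist & Wiksell, Uppsala, 1944.

[3] Dunkl, C.F., *The Poisson kernel for Heisenberg polynomials on the disk.* Math. Z. 187 (1984), 527–547.

[4] Dunkl, C.F., *Boundary value problems for harmonic functions on the Heisenberg group.* Canad. J. Math. 38 (1986), 478–512.

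[5] Folland, G.B., *Subelliptic estimates and function spaces on nilpotent Lie groups.* Ark. Mat. 13 (1975), 161–207.

[6] Folland, G.B., Stein, E.M., *Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group.* Comm. Pure Appl. Math. 27 (1974), 429–522.

[7] Gasper, G., *Orthogonality of certain functions with respect to complex valued weights.* Canad. J. Math. 33 (1981), 1261–1270.

[8] Gaveau, B., *Principe de moindre action, propagation de la chaleur et estimées sous elliptiques sur certains groupes nilpotents.* Acta Math. 139 (1977), 95–153.

[9] Greiner, P.C., *Spherical harmonics on the Heisenberg group.* Canad. Math. Bull. 23 (1980), 383–396.

[10] Greiner, P.C., Koornwinder, T.H., *Variations on the Heisenberg spherical harmonics.* Report ZW 186/83, Mathematisch Centrum, Amsterdam, 1983.

[11] Hofmann, S., Kim, S., *The Green function estimates for strongly elliptic systems of second order.* Manuscripta Math. 124 (2007), 139–172.

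[12] Jerison, D.S., *The Dirichlet problem for the Kohn Laplacian on the Heisenberg group, I.* J. Funct. Anal. 43 (1981), 97–142.

[13] Jerison, D.S., *The Dirichlet problem for the Kohn Laplacian on the Heisenberg group, II.* J. Funct. Anal. 43 (1981), 224–257.

[14] Kohn, J.J., Nirenberg, L., *Non-coercive boundary value problems.* Comm. Pure Appl. Math. 18 (1965), 443–492.

[15] Kondrat'ev, V.A., *Boundary value problems for elliptic equations in domains with conical or angular points.* Trudy Moskov. Mat. Obshch. 16 (1967), 209–292.

[16] Korányi, A., *Kelvin transforms and harmonic polynomials on the Heisenberg group.* J. Funct. Anal. 49 (1982), 177–185.

[17] Maiale, F.P., *A note on harmonic polynomials on Heisenberg and Carnot groups.* Preprint, arXiv:2602.02200.

[18] Maz'ya, V.G., Nazarov, S.A., Plamenevskii, B.A., *Absence of De Giorgi-type theorems for strongly elliptic equations with complex coefficients.* Zap. Nauchn. Sem. LOMI 115 (1982), 156–168.

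[19] Neretin, Yu.A., *Action of overalgebra in Plancherel decomposition and shift operators in imaginary direction.* Izv. Math. 66 (2002), 1035–1046.
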